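\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\begin{document}

\begin{center}
{\large\bf Gravitational Wave Test of High Supersymmetry Breaking Scale\\
Below the Detector Band}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Higgs mass allows supersymmetric scalars at $m_0={\cal O}(10-10^4)$ TeV.
Saito and Shirai showed that DECIGO and BBO could see the resulting step in the inflationary gravitational wave (GW) spectrum for $m_0={\cal O}(10^3-10^4)$ TeV.
We extend the test to the rest of the range by comparing the GW amplitude with that seen in the cosmic microwave background (CMB).
We prove a bound on the exact transfer function that holds for every mass spectrum, and sharp bounds on the primordial spectrum that hold for a class of inflation models containing the standard potentials.
For $r\le0.036$ and $n_s\ge0.965$, the amplitudes allowed with and without the scalars are then disjoint for all $m_0\le10^4$ TeV.
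For $r=0.03$ and $m_0\le10^3$ TeV, the improved BBO of the original proposal and a future CMB satellite separate them by $2.2$--$3.7\sigma$ in the least favorable inflation models, using only frequencies above $0.2$ Hz.
We also prove that a five-year search for the step above $0.1$ Hz cannot reach $2\sigma$ for $m_0\le350$ TeV, even without instrumental noise.
\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) with heavy scalars gives a simple account of the 125 GeV Higgs boson.
For small stop mixing, the required scalar mass is $m_0={\cal O}(10-10^4)$ TeV, depending on $\tan\beta$ \cite{GS}.
Such spectra also relieve the flavor and CP problems, as in split SUSY \cite{Split}.
However, almost all of this range is beyond the reach of colliders.

Primordial gravitational waves (GWs) offer another way to look for these particles.
The superpartners raise the number of relativistic degrees of freedom $g_*$, and this lowers the GW spectrum above a frequency set by their mass \cite{WK}.
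Saito and Shirai \cite{SS} found that DECIGO and BBO could detect this step for $m_0={\cal O}(10^3-10^4)$ TeV.
They took a common scalar mass, a nearly flat primordial spectrum, and a tensor-to-scalar ratio $r\simeq0.1$, which the limit $r<0.036$ \cite{BK} has since excluded.
For lighter scalars the step moves below $0.1$ Hz, where white dwarf (WD) binaries hide it \cite{FP}.

Later proposals reach lower masses with an additional ingredient.
Caldwell, Smith and Walker \cite{CSW} fitted the step numerically and showed that LISA could see it near 100 TeV, given a strongly blue primordial spectrum.
Antusch et al.\ \cite{AHSS} use a background from metastable cosmic strings.
Spalding and King \cite{SK} use an era of gravitino domination.

In this paper, we show that the ordinary inflationary background is enough to test the whole mass range.
A step that lies below the band still lowers the amplitude in the band by $18\%$, and this deficit can be measured against the cosmic microwave background (CMB).
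The idea of comparing the two scales to learn about the thermal history is well known \cite{BS,WK,KRT}.
Its difficulty here is that inflation itself can reduce the spectrum between these scales by more than the scalars do.
That reduction has been computed for chosen potentials \cite{SKC,KRT,JMT} and sampled with flow equations \cite{FCM,CKKS}, where an upper envelope for the amplitude was noticed \cite{FCM}.

We confine the reduction analytically to an interval fixed by $r$ and the scalar index $n_s$, and show that this interval is narrower than the SUSY signal.
We also replace the horizon-crossing approximation for the step by an inequality that holds for arbitrary masses.
The same inequality gives a lower limit on the masses that a search for the step can reach.
The proofs are in the appendices.
The detector forecasts use Gaussian error propagation, and no simulation is involved.

\section{Heavy scalars and thermal history}

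The standard model (SM) has $g_*=106.75$ at high temperature, and the gauginos raise this to $127.75$.
The minimal SUSY SM (MSSM) also has 94 heavy scalar states and 8 Higgsino states, which give a total of $228.75$.
We write $g_b$ for the high-temperature value of $g_*$ in the theory considered.

As in Refs.~\cite{SS,CSW}, we treat the plasma as an ideal gas in equilibrium, with no chemical potentials or anisotropic stress.
We assume that entropy is conserved after reheating, and that the reheating temperature is $T_R\gtrsim10^9$ GeV, as in thermal leptogenesis.
Reheating then changes the spectrum near $0.3$ Hz by less than $10^{-4}$ \cite{JMT}, and we neglect it.
The SM particles are taken to be massless while the modes of interest enter the horizon.

The superpartner masses $m_i$ are arbitrary.
They enter our bounds only through
\begin{align}\label{eq:M}
 M^2\equiv\sum_{\rm bosons}g_im_i^2+\frac12\sum_{\rm fermions}g_im_i^2\equiv98\,m_0^2 ,
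\end{align}
where $g_i$ counts states.
This defines $m_0$ for any spectrum.
It reduces to the $m_0$ of Ref.~\cite{SS} when the scalars and Higgsinos are degenerate and the gauginos are light.

GWs respond to the masses through the function
\begin{align}\label{eq:U}
 U(\eta)\equiv\frac{a''}{a}=\frac{a^2(\rho-3p)}{6M_P^2},
\end{align}
where $\eta$ is conformal time, $M_P$ is the reduced Planck mass, and $a=1$ today.
In \ref{app:step} we prove that {\it $U$ is non-increasing for every mixture of ideal Bose and Fermi gases}.
Its initial value is finite, $U(0)=(2\pi f_m)^2$, with
\begin{align}\label{eq:fm}
 f_m=\frac{MT_0}{2\pi\sqrt{72}\,M_P}\left(\frac{g_{s0}}{g_b}\right)^{1/3}
 =7.02\times10^{-3}~{\rm Hz}\left(\frac{m_0}{10^3~{\rm TeV}}\right).
\end{align}
Here $T_0=2.7255$ K, $g_{s0}=3.93$ counts the present entropy degrees of freedom, and the numerical value is for the MSSM.

\section{Detecting $g_*$ change below the detector band}

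\subsection{Exact bounds on the energy spectrum}

Let ${\cal P}_T(f)$ be the primordial tensor spectrum.
At the CMB pivot $f_{\rm CMB}=7.73\times10^{-17}$ Hz it equals $rA_s$, with $A_s=2.1\times10^{-9}$.
In the detector band the present energy spectrum is
\begin{align}\label{eq:Omega}
 \Omega_{\rm GW}(f)=\frac{\Omega_\gamma}{48}\,g_{s0}^{4/3}\,g_b^{-1/3}\,{\cal P}_T(f)\,e^{\delta(f)} .
\end{align}
Apart from the last factor, this is the standard high-frequency result \cite{WK,SaS}.
The function $\delta(f)$ describes the step and is defined by the exact solution of the mode equation.
For every mass spectrum it obeys (\ref{app:step})
\begin{align}\label{eq:delta}
 0\le\delta(f)\le-\ln\left(1-\frac{f_m^2}{f^2}\right),
 \qquad
 \lim_{f\to\infty}\frac{f^2}{f_m^2}\,\delta(f)=\frac12 ,
\end{align}
where the upper bound applies for $f>f_m$.
No expansion in the number of heavy states is made.

The limit in Eq.~(\ref{eq:delta}) can be checked against Ref.~\cite{CSW}.
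For a small number of added states, the fit given there is centered on the mode that enters the horizon at $T=m/b$, with $b\simeq2.2$ found empirically.
Matching the tail of that fit to Eq.~(\ref{eq:delta}) for bosons gives $b=\pi\sqrt{8/15}=2.29$.

As a reference amplitude we take Eq.~(\ref{eq:Omega}) with ${\cal P}_T=rA_s$, $g_b=127.75$ and $\delta=0$.
With $\Omega_\gamma h^2=2.47\times10^{-5}$, this is $\Omega_{\rm ref}h^2=1.33\times10^{-15}\,r$.
Our observable is the deficit
\begin{align}\label{eq:X}
 X(f)\equiv\ln\frac{\Omega_{\rm ref}}{\Omega_{\rm GW}(f)}=D(f)+\Delta-\delta(f),
\end{align}
where
\begin{align}
 D(f)\equiv\ln\frac{rA_s}{{\cal P}_T(f)},\qquad
 \Delta\equiv\frac13\ln\frac{g_b}{127.75}.
\end{align}
One has $\Delta=-0.060$ for the SM, $\Delta=0$ for the SM with gauginos, and $\Delta=0.194$ for the MSSM.

\subsection{Limit on the detectability of the step}

For $N_d$ correlated pairs of detectors observing for a time $T_{\rm obs}$, two spectra differ by
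\begin{align}\label{eq:chi}
 \Delta\chi^2=2N_dT_{\rm obs}\int_{f_{\rm cut}}\!df\,
 \frac{(\Omega_1-\Omega_2)^2}{2\Omega_1^2+2\Omega_1\Omega_n+\Omega_n^2},
\end{align}
where $\Omega_n$ is the instrumental noise and $f_{\rm cut}$ removes the WD foreground.
This is twice the measure ${\cal F}$ of Ref.~\cite{SS}.
We follow that paper in taking $N_d=2$ and $T_{\rm obs}=5$ yr.

A search for the step minimizes $\Delta\chi^2$ over the amplitude of the spectrum $\Omega_2$ that has no step.
One admissible choice is $\Omega_2=\Omega_1e^{-\delta}$, for which Eq.~(\ref{eq:delta}) gives $0\le1-\Omega_2/\Omega_1\le f_m^2/f^2$.
The denominator in Eq.~(\ref{eq:chi}) is at least $2\Omega_1^2$.
Hence, for $f_m<f_{\rm cut}$,
\begin{align}\label{eq:nogo}
 \Delta\chi^2_{\rm min}\le\frac{N_dT_{\rm obs}f_m^4}{3f_{\rm cut}^3}
 \simeq2.6\times10^2\left(\frac{m_0}{10^3~{\rm TeV}}\right)^4
 \left(\frac{0.1~{\rm Hz}}{f_{\rm cut}}\right)^3 .
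\end{align}
This holds for any instrumental noise, and even if the primordial shape is known exactly.
For $f_{\rm cut}=0.1$ Hz and $m_0\le350$ TeV it gives $\Delta\chi^2_{\rm min}<4$.
The limiting mass falls only as $(N_dT_{\rm obs})^{-1/4}$.
To test lighter scalars, one must therefore use the amplitude itself.

\subsection{Bounds on the primordial spectrum}

To use the amplitude we need to control $D$.
Let $y=\ln(f/f_{\rm CMB})$, and define
\begin{align}
 \nu\equiv\frac{dD}{dy},\qquad
 \lambda\equiv\frac{d\ln\nu}{dy},\qquad
 q\equiv\frac{2}{\lambda^2}\frac{d\lambda}{dy}.
\end{align}
We consider canonical single-field inflation at leading order in slow roll.
In terms of the Hubble flow parameters, $\nu=2\epsilon_1$, $\lambda=\epsilon_2$ and $q=2\epsilon_3/\epsilon_2$.
The CMB fixes the initial values
\begin{align}
 \nu_0=\frac r8,\qquad \lambda_0=1-n_s-\frac r8 .
\end{align}
Instead of choosing a potential, we impose one qualitative condition.
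\begin{quote}
{\bf Condition (I).} For $0\le y<N$, one has $\nu>0$ and $\lambda>0$, and $q$ is non-negative and non-decreasing.
\end{quote}
Here $N$ is any lower bound on the number of e-folds after the pivot scale leaves the horizon.
We use $N=50$.
For matter-like reheating that number is at least $\ln(f_R/f_{\rm CMB})+\frac16\ln(\rho_{\rm end}/\rho_R)$, where the mode $f_R\simeq30~{\rm Hz}\,(T_R/10^9~{\rm GeV})$ enters at reheating.
This equals 50 for $T_R=10^9$ GeV and $\rho_{\rm end}^{1/4}=5\times10^{15}$ GeV, and it grows with both.

Condition (I) leaves a whole function free.
Table~\ref{tab:V} shows that it holds for the standard families of potentials, for all values of their parameters.

\begin{table}[htbp]
\centering
\begin{tabular}{llll}
\toprule
Family & $V\propto$ & $q$ & Motion of $x$\\
\midrule
Monomial & $x^n$ & $2$ & decreasing\\
Starobinsky, E-model & $(1-e^{-x})^n$ & $1+e^{-x}$ & decreasing\\
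T-model & $\tanh^nx$ & $1+1/\cosh^22x$ & decreasing\\
Natural & $\cos^nx$ & $2\sin^2x$ & increasing\\
Hilltop, $j\ge2$ & $(1-x^j)^n$ & $2-\dfrac{j(j-1)(1-x^j)}{(j-1+x^j)^2}$ & increasing\\
\bottomrule
\end{tabular}
\caption{Potentials that satisfy Condition (I). Here $x=\phi/\mu$, and $\mu>0$ and $n>0$ are arbitrary.}
\label{tab:V}
\end{table}

In \ref{app:inf} we prove that Condition (I) implies $D_-\le D\le D_+$ for $0\le y<N$, with
\begin{align}\label{eq:Dpm}
 D_-=\frac{\nu_0}{\lambda_0}\left(e^{\lambda_0y}-1\right),\qquad
 D_+=\frac{\nu_0N}{\lambda_0N-1}\left[\left(1-\frac yN\right)^{1-\lambda_0N}-1\right].
\end{align}
The case $\lambda_0N=1$ is understood as a limit.
Every value in this interval is attained, so the bounds cannot be improved under Condition (I).
We also show there that at $y=35.8$, which will be the center of the band,
\begin{align}\label{eq:W}
 D_+-D_-\le0.110\qquad{\rm for}\quad r\le0.036,\quad n_s\ge0.965 .
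\end{align}
Thus $D$ can be as large as $0.40$, twice the SUSY signal, but its uncertainty is well below that signal.
The measured values of $n_s$ run from $0.965\pm0.004$ \cite{Planck} to $0.974\pm0.003$ \cite{ACT}, and the interval narrows as $n_s$ increases.

\subsection{Detectability of the deficit}

We use the BBO noise fit of Ref.~\cite{NYTT},
\begin{align}\label{eq:noise}
 S_h=\left(6.15\times10^{-3}f^{-4}+1.95+1.20f^2\right)\times10^{-48}~{\rm Hz}^{-1},
\end{align}
with $f$ in Hz, and the conversion $\Omega_n=4\pi^2c_n^2f^3S_h/3H_0^2$ of the same paper.
The factor $c_n$ rescales the strain noise.
The improved BBO of Ref.~\cite{SS} has $c_n=1/3$, while $c_n=1/10$ is comparable to the more ambitious designs listed in Ref.~\cite{JMT}.
We take $f_{\rm cut}=0.2$ Hz, the most conservative cut in Ref.~\cite{SS}, and likewise assume that neutron star binaries have been subtracted.

Let $\langle\cdots\rangle$ be the average over $0.2$--$2$ Hz with the weak-signal weight $df/\Omega_n^2$.
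The integrals in \ref{app:noise} give $\langle y\rangle=35.8$ and $\langle f_{\rm cut}^2/f^2\rangle=0.593$.
The band is narrow enough that $\langle D_\pm\rangle$ equals $D_\pm(35.8)$ to about $10^{-4}$.
From Eq.~(\ref{eq:delta}) and the convexity of $-\ln(1-z)$,
\begin{align}
 \langle\delta\rangle\le\bar\delta\equiv-0.593\,\ln\left(1-f_m^2/f_{\rm cut}^2\right).
\end{align}
This gives $\bar\delta=0.0007$, $0.007$, $0.019$ and $0.078$ for $m_0=10^3$, $3\times10^3$, $5\times10^3$ and $10^4$ TeV.

Inserting these bounds in Eq.~(\ref{eq:X}), we obtain our main result:
\begin{align}
 \langle X\rangle&\le D_+ &&\text{without the heavy states},\label{eq:null}\\
 \langle X\rangle&\ge D_-+0.194-\bar\delta &&\text{in the MSSM}.\label{eq:alt}
\end{align}
By Eq.~(\ref{eq:W}), the gap between the two ranges satisfies
\begin{align}\label{eq:G}
 G\equiv0.194-\bar\delta-(D_+-D_-)\ge0.084-\bar\delta .
\end{align}
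{\it For $r\le0.036$ and $n_s\ge0.965$, no MSSM spectrum with $m_0\le10^4$ TeV can give the same amplitude as the SM, with or without gauginos.}
This is true even if different inflation models obeying Condition (I) are chosen for the two hypotheses.
The gap does not close as $m_0$ decreases.
If the alternative is the SM alone, it is larger by $0.060$.

We now compare the gap with the measurement errors.
In the weak-signal limit, Eq.~(\ref{eq:chi}) gives the signal-to-noise ratio of the background as
\begin{align}\label{eq:snr}
 {\cal S}=1.34\times10^{17}\,c_n^{-2}\,\Omega_{\rm GW}h^2=178\,r\,c_n^{-2}\,e^{-\langle X\rangle}.
\end{align}
For the error on $\langle X\rangle-D_\pm$ we take
\begin{align}\label{eq:sigma}
 \sigma^2=\frac1{{\cal S}^2}+\left(\frac{\sigma_r}{r}\right)^2
 +\left(\sigma_{n_s}\frac{\partial D_+}{\partial\lambda_0}\right)^2 ,
\end{align}
treating the three errors as independent.
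This is conservative, since $\partial D_-/\partial\lambda_0<\partial D_+/\partial\lambda_0$, and since the dependence of $D_\pm$ on $r$ partly cancels that of $\Omega_{\rm ref}$.
We evaluate ${\cal S}$ on the MSSM side of the gap, where the signal is weaker.

We assume $\sigma_{n_s}=0.002$ and $\sigma_r=10^{-4}+0.015\,r$.
The first term in $\sigma_r$ is the target of a satellite such as PICO \cite{PICO}, and the second is the sample variance of about $10^4$ $B$ modes.
The closest members of the two hypotheses are then separated by $Z=G/\sigma$ standard deviations.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccccccc}
\toprule
 & & & & & & \multicolumn{2}{c}{$c_n=1/3$} & $c_n=1/10$\\
$n_s$ & $r$ & $D_-$ & $D_+$ & $G$ & $\partial D_+/\partial\lambda_0$ & ${\cal S}$ & $Z$ & $Z$\\
\midrule
0.974 & 0.03  & 0.205 & 0.254 & 0.145 & 8.2  & 32  & 3.7 (5.2) & 5.9 (8.3)\\
0.965 & 0.03  & 0.247 & 0.343 & 0.097 & 12.1 & 31  & 2.2 (3.5) & 3.2 (5.2)\\
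0.965 & 0.01  & 0.087 & 0.125 & 0.155 & 4.5  & 12  & 1.8 (2.5) & 5.6 (7.8)\\
0.965 & 0.003 & 0.027 & 0.039 & 0.181 & 1.4  & 3.9 & 0.7 (0.9) & 3.4 (4.5)\\
\bottomrule
\end{tabular}
\caption{Worst-case separation $Z$ between the MSSM and the SM with gauginos, for all $m_0\le10^3$ TeV. The values in parentheses are for the MSSM against the SM alone.}
\label{tab:Z}
\end{table}

The results are in Table~\ref{tab:Z}.
With $c_n=1/10$, the separation exceeds $3\sigma$ in every row, down to the Starobinsky value $r\simeq0.003$.
For $m_0=5\times10^3$ TeV the values of $Z$ fall by less than $20\%$.

We can compare this with a search for the step in the same data.
For $m_0\le10^3$ TeV, Eq.~(\ref{eq:delta}) gives $0\le\delta\le1.24\times10^{-3}$ in the band.
Rescaling the amplitude to the middle of this range gives $(\Delta\chi^2_{\rm min})^{1/2}\le6.2\times10^{-4}{\cal S}$.
For $c_n=1/3$ this is at most $0.02$, about a hundredth of $Z$ or less.
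Near $m_0=10^4$ TeV, where the guaranteed gap becomes small, the step enters the band and the test of Ref.~\cite{SS} becomes effective.
The two tests can be used together, because ours relies on the amplitude that theirs discards.

\section{Conclusion and Discussion}

We have extended the GW test of heavy scalar SUSY from $m_0={\cal O}(10^3-10^4)$ TeV to the whole range ${\cal O}(10-10^4)$ TeV.
The test works for currently allowed values of $r$.
It does not need degenerate scalars, a flat primordial spectrum, a particular inflaton potential, or removal of the WD foreground.
Equation~(\ref{eq:nogo}) shows that no reduction of detector noise would give a search for the step the same reach.

Exclusion and discovery depend on the assumptions differently.
The lower bound (\ref{eq:alt}) needs only that $\lambda$ does not decrease, and it is independent of $N$.
If one assumes merely that ${\cal P}_T$ does not increase with frequency, it still holds with $D_-$ replaced by zero.
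Late entropy production only increases the deficit.
A measurement below Eq.~(\ref{eq:alt}) would therefore exclude all such spectra at once.

A measurement above Eq.~(\ref{eq:null}) would establish either additional entropy or a failure of Condition (I).
It would not identify the particles responsible, and for $m_0\ll10^3$ TeV it would not determine their mass.
If the cause is a set of thermal states, it would count them:
\begin{align}
 e^{3(\langle X\rangle-D_+)}\le\frac{g_b}{127.75}\le e^{3(\langle X\rangle-D_-+\bar\delta)} .
\end{align}
For $r=0.01$ and $c_n=1/10$, this interval has a half-width of $6\%$ and a statistical error of $8\%$.
The MSSM value $g_b=228.75$ could be checked at that level.

Our inequalities hold for an ideal gas and at leading order in slow roll.
As rough estimates, higher orders in slow roll shift $D_\pm$ by about $\lambda_0D_\pm\lesssim0.01$, and plasma interactions shift $\Delta$ by $0.01$--$0.02$.
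These shifts are calculable (see Ref.~\cite{SaS} for the SM plasma), and we have not included them.
They are small compared with the gaps in Table~\ref{tab:Z}, but they matter near $m_0=10^4$ TeV at the largest $r$.
Finally, unlike a search for the step, our test requires the absolute calibration of $\Omega_{\rm GW}$ and the foreground residuals above $0.2$ Hz to be controlled at the percent level.

\appendix
\gdef\thesection{Appendix \Alph{section}}

\section{The transfer function}\label{app:step}

\paragraph{Monotonicity of $U$.}
Let $\Theta=\rho-3p$, and let a dot denote $T\,d/dT$.
For a species with energy $E$, momentum $P$ and occupation number $n_i=(e^{E/T}\mp1)^{-1}$,
\begin{align}
 \rho_i=\frac{g_i}{2\pi^2}\int_{m_i}^\infty PE^2n_i\,dE,\qquad
 \Theta_i=\frac{g_im_i^2}{2\pi^2}\int_{m_i}^\infty Pn_i\,dE .
\end{align}
Introduce the positive measure $d\mu_i=(g_i/2\pi^2)PE(-\partial_En_i)\,dE$.
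Since $\dot n_i=-E\,\partial_En_i$,
\begin{align}
 \dot\rho_i=\int E^2d\mu_i,\qquad \dot\Theta_i=m_i^2\int d\mu_i .
\end{align}
For $m_i>0$ write $E=m_i\cosh\xi$, so that $2\int_{m_i}^EP\,dE=PE-m_i^2\xi$.
Integrating $\Theta_i$ by parts and using $\xi\ge\tanh\xi=P/E$, we find
\begin{align}
 \dot\Theta_i-2\Theta_i=m_i^4\int\frac{\xi}{PE}\,d\mu_i\ge m_i^4\int\frac{d\mu_i}{E^2}.
\end{align}
Massless species contribute only to $\dot\rho$.
The Cauchy--Schwarz inequality, applied to the sum and the integral together, gives
\begin{align}\label{eq:CS}
 \dot\Theta^2\le\Big(\sum_im_i^4\int\frac{d\mu_i}{E^2}\Big)\Big(\sum_i\int E^2d\mu_i\Big)
 \le(\dot\Theta-2\Theta)\,\dot\rho .
\end{align}
The identity $\dot p=\rho+p$ implies $3(\rho+p)=\dot\rho-\dot\Theta$.
Energy conservation then reads $d\ln T/d\ln a=-(1-\dot\Theta/\dot\rho)$.
Therefore, by Eq.~(\ref{eq:CS}),
\begin{align}
 \frac{d(a^2\Theta)}{d\ln a}=a^2\left(2\Theta-\dot\Theta+\frac{\dot\Theta^2}{\dot\rho}\right)\le0 .
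\end{align}

As $T\to\infty$, we have $\Theta/T^2\to M^2/12$ and $aT\to T_0(g_{s0}/g_b)^{1/3}$, which gives Eq.~(\ref{eq:fm}).
In this limit $a'$ tends to a constant, so we can set $a(0)=0$.
After the heavy states have annihilated, $T\propto1/\eta$ and $U$ decays exponentially.
Hence $U$ and $U'$ are integrable.

\paragraph{The mode equation.}
The equivalence of the tensor equation to a scattering problem is familiar; see Refs.~\cite{HHJ,AS} for applications to inflation and to graviton production.
The mode that is constant outside the horizon is $h=h_{\rm prim}\,a'(0)\,u/a$, where $k=2\pi f$ and
\begin{align}
 u''+(k^2-U)u=0,\qquad u(0)=0,\quad u'(0)=1 .
\end{align}
We define $\delta$ by the late-time form $u\to e^{\delta/2}k^{-1}\sin(k\eta+{\rm const})$.
The modes in the band are far inside the horizon at the SM thresholds and afterwards, so they simply redshift from then on.
Averaging $\rho_{\rm GW}=M_P^2\,h'_{ij}h'_{ij}/4a^2$ over oscillations gives, today,
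\begin{align}
 \frac{d\rho_{\rm GW}}{d\ln f}=\frac{M_P^2\,a'(0)^2}{8}\,{\cal P}_Te^\delta
 =\frac{{\cal P}_Te^\delta}{24}\lim_{a\to0}a^4\rho .
\end{align}
By entropy conservation the last limit is $\rho_{\gamma0}(g_b/2)(g_{s0}/g_b)^{4/3}$.
This proves Eq.~(\ref{eq:Omega}).

\paragraph{Bounds on $\delta$.}
As in the classical Sonine--P\'olya argument, consider ${\cal E}=u'^2+(k^2-U)u^2$.
It satisfies
\begin{align}
 {\cal E}(0)=1,\qquad{\cal E}(\infty)=e^\delta,\qquad{\cal E}'=-U'u^2\ge0 ,
\end{align}
so $\delta\ge0$.
If $k^2>U(0)$, then $u^2\le{\cal E}/(k^2-U)$, and hence $(\ln{\cal E})'\le[\ln(k^2-U)]'$.
Integration gives $e^\delta\le k^2/(k^2-U(0))$, which is the upper bound in Eq.~(\ref{eq:delta}).

For the limit, write the mode equation as
\begin{align}
 ku(\eta)=\sin k\eta+\int_0^\eta\sin k(\eta-\eta')\,U(\eta')\,u(\eta')\,d\eta' .
\end{align}
Iteration gives $|ku-\sin k\eta|\le\exp(k^{-1}\int_0^\infty U\,d\eta)-1$, uniformly in $\eta$.
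Thus
\begin{align}
 k^2(e^\delta-1)=\int_0^\infty(-U')\sin^2k\eta\,d\eta+{\cal O}(k^{-1}).
\end{align}
By the Riemann--Lebesgue lemma this tends to $U(0)/2$, which completes the proof of Eq.~(\ref{eq:delta}).

\section{The primordial spectrum}\label{app:inf}

\paragraph{Proof of the bounds.}
We prove a slightly more general statement.
Replace the monotonicity of $q$ in Condition (I) by $q(y_2)\ge\kappa\,q(y_1)$ for all $y_2\ge y_1$, with a fixed $0<\kappa\le1$.
Condition (I) is the case $\kappa=1$.

Let $\ell=1/\lambda>0$, so that $d\ell/dy=-q/2\le0$.
Fix $y<N$, and let $Q$ be the supremum of $q$ on $[0,y]$.
Then
\begin{align}
 0\le\ell(0)-\ell(y)\le\frac{Qy}{2},\qquad
 \ell(y)\ge\frac12\int_y^Nq\,dy'\ge\frac{\kappa Q(N-y)}{2},
\end{align}
where the second chain uses $\ell>0$ on $[y,N)$.
Eliminating $Q$ gives
\begin{align}
 \lambda_0\le\lambda(y)\le\lambda_0\left[1+\frac{y}{\kappa(N-y)}\right].
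\end{align}
With $t(y)\equiv-N\ln(1-y/N)\ge y$, one integration yields
\begin{align}\label{eq:nu}
 \nu_0e^{\lambda_0y}\le\nu(y)\le\nu_0\exp\left[\lambda_0y+\lambda_0\frac{t-y}{\kappa}\right].
\end{align}
For $\kappa=1$, a second integration gives Eq.~(\ref{eq:Dpm}).

The spectra $\nu=\nu_0(1-y/N')^{-\lambda_0N'}$, known from large-$N$ parametrizations of inflation \cite{MR}, have constant $q=2/(\lambda_0N')$.
They obey Condition (I) for $N\le N'\le\infty$, and they sweep $D$ continuously from $D_+$ to $D_-$.
The bounds are therefore sharp.

\paragraph{Width of the interval.}
At $y=35.8$ the width is
\begin{align}
 W\equiv D_+-D_-=\nu_0\lambda_0\int_0^{35.8}\!dy\int_y^{t(y)}\!dz\,e^{\lambda_0z}.
\end{align}
It increases with $\lambda_0$, so at fixed $r$ it is largest at $n_s=0.965$.
For this $n_s$ and $r\le0.036$, we have $\nu_0\le0.0045$ and $\lambda_0\ge0.0305$.
Since $t(35.8)<63$,
\begin{align}
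 \frac{d\ln W}{d\ln r}=1-\nu_0\frac{\partial\ln W}{\partial\lambda_0}
 \ge1-\nu_0\left(\frac1{\lambda_0}+63\right)>0 .
\end{align}
The maximum is thus at $r=0.036$, where $D_-=0.2921$ and $D_+=0.4013$.
This proves Eq.~(\ref{eq:W}).

\paragraph{Potentials.}
Set $M_P=1$ and $v=|V/V_\phi|$.
The slow-roll equations give $\nu=v^{-2}$ and $|d\phi/dy|=1/v$.
Hence $\lambda>0$ when $v$ decreases along the motion, and in that case
\begin{align}
 \lambda=\frac{2|v_\phi|}{v^2},\qquad q=2-\frac{v\,v_{\phi\phi}}{v_\phi^2}.
\end{align}
The expression for $q$ is unchanged by rescaling $v$ or $\phi$.
In the five rows of Table~\ref{tab:V}, $v$ is proportional to $x$, $e^x-1$, $\sinh2x$, $\cot x$ and $x^{1-j}-x$.
Each of these decreases along the motion and gives the listed $q$, which is non-negative and non-decreasing.

Small violations of Condition (I) have a small effect.
For example, $V\propto x^2/(1+x^2)$ has $q=2-6x^2(1+x^2)/(1+3x^2)^2$, which dips from $4/3$ to $5/4$ before rising to 2.
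It obeys Eq.~(\ref{eq:nu}) with $\kappa=15/16$.
For $n_s\ge0.965$ we have $\lambda_0(t-y)\le0.95$, so $W$ grows by at most the factor $(e^{0.95/\kappa}-1)/(e^{0.95}-1)=1.11$.

\section{Noise integrals}\label{app:noise}

The weight per unit $\ln f$ is $w=f^{-5}S_h^{-2}$, with $f$ in Hz.
At $\ln(f/0.2~{\rm Hz})=0,\,0.2,\,\dots,\,2.0$, Eq.~(\ref{eq:noise}) gives
\begin{align*}
 10^{-96}w=91.6,\ 81.8,\ 52.7,\ 25.8,\ 10.4,\ 3.73,\ 1.23,\ 0.38,\ 0.11,\ 0.03,\ 0.01,
\end{align*}
and higher frequencies are negligible.
Simpson's rule gives $\int w\,d\ln f=4.45\times10^{97}$, which leads to Eq.~(\ref{eq:snr}).
It also gives $\langle f_{\rm cut}^2/f^2\rangle=0.593$, $e^{\langle\ln f\rangle}=0.273$ Hz, and a variance of $0.058$ for $\ln f$.

\begin{thebibliography}{99}
\bibitem{GS} G.~F.~Giudice and A.~Strumia, arXiv:1108.6077.
\bibitem{Split} N.~Arkani-Hamed and S.~Dimopoulos, hep-th/0405159; G.~F.~Giudice and A.~Romanino, hep-ph/0406088.
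\bibitem{WK} Y.~Watanabe and E.~Komatsu, astro-ph/0604176.
\bibitem{SS} R.~Saito and S.~Shirai, arXiv:1201.6589.
\bibitem{BK} BICEP/Keck Collaboration, arXiv:2110.00483.
\bibitem{FP} A.~J.~Farmer and E.~S.~Phinney, astro-ph/0304393.
\bibitem{CSW} R.~R.~Caldwell, T.~L.~Smith and D.~G.~E.~Walker, arXiv:1812.07577.
\bibitem{AHSS} S.~Antusch, K.~Hinze, S.~Saad and J.~Steiner, arXiv:2405.03746.
\bibitem{SK} A.~Spalding and S.~F.~King, arXiv:2605.28804.
\bibitem{BS} N.~Seto and J.~Yokoyama, gr-qc/0305096; L.~A.~Boyle and P.~J.~Steinhardt, astro-ph/0512014; L.~A.~Boyle and A.~Buonanno, arXiv:0708.2279.
\bibitem{KRT} S.~Kuroyanagi, C.~Ringeval and T.~Takahashi, arXiv:1301.1778.
\bibitem{SKC} T.~L.~Smith, M.~Kamionkowski and A.~Cooray, astro-ph/0506422.
\bibitem{JMT} R.~Jinno, T.~Moroi and T.~Takahashi, arXiv:1406.1666.
\bibitem{FCM} B.~C.~Friedman, A.~Cooray and A.~Melchiorri, astro-ph/0610220.
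\bibitem{CKKS} J.~Caligiuri, A.~Kosowsky, W.~H.~Kinney and N.~Seto, arXiv:1409.3195.
\bibitem{SaS} K.~Saikawa and S.~Shirai, arXiv:1803.01038.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06211.
\bibitem{ACT} ACT Collaboration, arXiv:2503.14452, arXiv:2503.14454.
\bibitem{NYTT} A.~Nishizawa, K.~Yagi, A.~Taruya and T.~Tanaka, arXiv:1110.2865.
\bibitem{PICO} S.~Hanany et al., arXiv:1902.10541.
\bibitem{HHJ} S.~Habib, K.~Heitmann and G.~Jungman, astro-ph/0409599.
\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, arXiv:2612.00124.
\bibitem{MR} V.~Mukhanov, arXiv:1303.3925; D.~Roest, arXiv:1309.1285.
\end{thebibliography}

\end{document}
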